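\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Complete Monotonicity Thresholds of Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the power $-s$ of the Hankel determinant of size $n+1$ is
completely monotone for all real $s\geq n/(n+1)$, using a completely positive
flow contained in the Knizhnik-Zamolodchikov equation. In size four we find
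the exact set of exponents: it is $\{0,1/2\}\cup[2/3,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $V_n$ denote the space of real polynomials in $X$ of degree at most $2n$,
where $n\geq 1$. For a linear form $\theta$ on $V_n$, write
$\theta_k=\theta(X^k)$. The Hankel determinant of size $n+1$ is
$$
H_n(\theta)=\det(\theta_{j+k})_{0\leq j,k\leq n}.
$$
Let $\cC_n\subset V_n^*$ be the open cone on which the matrix
$(\theta_{j+k})$ is positive definite. Its dual is the cone
$\cP_n\subset V_n$ of polynomials which are nonnegative on $\bR$. A function
$f$ on an open convex cone is completely monotone if
$$
(-1)^k\partial_{v_1}\cdots\partial_{v_k}f\geq 0
$$
for all $k\geq0$ and all $v_1,\ldots,v_k$ in the cone. By the
Bernstein-Hausdorff-Widder-Choquet theorem (see \cite[Section 2]{KMS}), this
holds if and only if $f$ is the Laplace transform of a positive measure on the
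dual cone. Define the Gindikin set and the threshold of $H_n$ by
\begin{eqnarray*}
\cG_n&=&\{s\geq 0: H_n^{-s}\text{ is completely monotone on }\cC_n\},\\
s_n&=&\inf\{s:[s,\infty)\subset\cG_n\}.
\end{eqnarray*}
The set $\cG_n$ is closed.

Such sets govern the existence of Wishart-type laws and of permanental
processes. Gindikin \cite{Gin} found them for symmetric cones. Scott and Sokal
\cite{Sco-Sok} took up the problem for general polynomials. For the
determinant of a linear family of real symmetric matrices they obtained a
sufficient condition \cite[Theorems 1.2 and 1.3]{Sco-Sok}, which in our case
reads
\begin{equation}\label{eqn:known}
\{0,\tfrac12,1,\tfrac32,\ldots\}\cup[\tfrac n2,\infty)\subset\cG_n.
\end{equation}
It is also necessary when the family consists of all symmetric matrices, so
$\cG_1=\{0\}\cup[\frac12,\infty)$. For smaller families the exact set is
rarely known. The Hankel family is studied as a statistical model in
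\cite{MSUZ}, and explicit inverse Laplace transforms for linear families of
matrices are asked for in \cite[Section 4]{KMS}. Wei \cite{Wei} has recently
shown that every hyperbolic polynomial has some completely monotone negative
power. We know of no published improvement of (\ref{eqn:known}).

We prove the following two results.

\begin{Theorem}\label{general}
For every $n\geq1$ and every real $s\geq \dfrac{n}{n+1}$, the function
$H_n^{-s}$ is completely monotone on $\cC_n$.
\end{Theorem}

\begin{Theorem}\label{exact}
We have
$$
\cG_2=\{0\}\cup[\tfrac12,\infty),\qquad
\cG_3=\{0,\tfrac12\}\cup[\tfrac23,\infty),
$$
and $\cG_n\subset\cG_3$ for $n\geq3$.
\end{Theorem}

The main point of both theorems is the interval of exponents below $1$. They
solve the problem in sizes at most four, and they show that
$$
\frac23\leq s_n\leq\frac{n}{n+1}\qquad(n\geq3).
$$
Thus $s_n$ is not a half-integer for any $n\geq 3$. In contrast, the
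thresholds proved or conjectured in \cite{Sco-Sok} for generic determinants,
quadratic forms and elementary symmetric polynomials all lie in $\frac12\bZ$.
For a spanning-tree polynomial, one admissible exponent in $(\frac12,1)$
forces all exponents $s\geq\frac12$ to be admissible
\cite[Theorem 1.1]{Sco-Sok}. We do not determine the exact value of $s_n$ for
$n\geq4$.

The proofs rest on a formula for the Riesz distribution $E_s$, that is, the
distribution on $V_n$ with Laplace transform $H_n^{-s}$. Put
$$
\tau=1-s.
$$
Let $U_n$ be the set of $n$-tuples of distinct points $z_j=x_j+iy_j$ of the
upper half-plane, and let $U_n^0\subset U_n$ be the chamber
$x_1<\cdots<x_n$. Almost every $D\in\cP_n$ can be written uniquely as
\begin{equation}\label{eqn:D}
D=d\prod_{j=1}^n(X-z_j)(X-\bar z_j),\qquad d>0,\quad z\in U_n^0.
\end{equation}
For subsets $I,J$ of $\{1,\ldots,n\}$ with $|I|=|J|$, define
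\begin{equation}\label{eqn:W}
\begin{gathered}
c_{jk}=\frac{i}{z_j-\bar z_k},\qquad
u_I=\prod_{j\in I,\,k\notin I}\frac1{z_j-z_k},\\
W_{IJ}=u_I\bar u_J\prod_{j\in I,\,k\in J}c_{jk}
\prod_{j\notin I,\,k\notin J}c_{jk}.
\end{gathered}
\end{equation}
Put $W_{IJ}=0$ if $|I|\neq|J|$. The Knizhnik-Zamolodchikov equation with
parameter $\tau$ provides a second matrix $M=M(z)$ of size $2^n$, defined in
Section \ref{KZ}. Set
\begin{equation}\label{eqn:F}
F(z)=\sum_{I,J}M_{IJ}(z)W_{IJ}(z).
\end{equation}

\begin{Theorem}\label{formula}
Let $s>\frac12$ and $2s\notin\bZ$. Then $E_s$ is a locally integrable function
supported on $\cP_n$, and there is a real constant $c(s)\neq0$ such that
$$
E_s(D)=c(s)\,d^{(n+1)s-2n-1}F(z).
$$
\end{Theorem}

The matrix $W$ is positive definite, so it is enough to prove that $M$ is
positive definite. We move all the points upward together and consider
$M(\lambda)=M(z_1+i\lambda,\ldots,z_n+i\lambda)$. For irrational
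$\tau<1/(n+1)$ we establish two facts:
\begin{itemize}
\item[(a)] $dM/d\lambda=-\tau\cK_\lambda(M)$, where the linear map
$\cK_\lambda$ preserves positive semidefinite matrices.
\item[(b)] $M(\lambda)$ is positive definite near the lower end of the range
of $\lambda$ if $\tau<0$, and near $\lambda=\infty$ if $\tau>0$.
\end{itemize}
For either sign of $\tau$, the equation in (a) carries positivity away from
the end specified in (b). This gives Theorem \ref{general}. For $n\leq3$ the
function $F$ also satisfies an elliptic equation, and the strong maximum
principle takes us from $\tau=1/(n+1)$ to the sharp value $\tau=1/n$.

Several ingredients come from conformal field theory. The scalar equations
satisfied by $E_s$ are a form of the null-vector equations of Belavin, Polyakov
and Zamolodchikov \cite{BPZ}. Formula (\ref{eqn:F}) is the coset construction
of Goddard, Kent and Olive \cite{GKO}, written at a real level. The bound
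$\tau<1/(n+1)$ in (b) has the same origin as the positivity bounds for
Temperley-Lieb algebras in \cite{Jon}. We verify directly everything that we
need from these subjects.

Section \ref{riesz} derives the differential equations of $E_s$. Section
\ref{KZ} constructs $M$ and proves Theorem \ref{formula}. Section
\ref{initial} computes the initial condition at $\lambda=\infty$. Theorems
\ref{general} and \ref{exact} are proved in Sections \ref{proofgeneral} and
\ref{proofexact}, and two applications follow in Section \ref{applications}.
Three computational lemmas are proved in Appendix \ref{computations}.

\section{The Riesz Distribution}\label{riesz}

\subsection{General properties}
The polynomial $H_n$ is hyperbolic, and its hyperbolicity cone $\cC_n$ contains
no line. By G{\aa}rding \cite[Theorem 3.1]{Gar} (see also
\cite[Section 4]{KMS}), for $\re s$ large the integral
\begin{equation}\label{eqn:garding}
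E_s(D)=\frac1{(2\pi i)^{2n+1}}\int_{\theta^0+iV_n^*}
e^{\theta(D)}H_n(\theta)^{-s}\,d\theta,\qquad\theta^0\in\cC_n,
\end{equation}
converges absolutely, even after inserting a given polynomial in $\theta$. It
defines a continuous function which vanishes outside $\cP_n$ and has Laplace
transform $H_n^{-s}$. The relation $E_s=H_n(\partial)E_{s+1}$ extends $E_s$ to
an entire family of distributions supported on $\cP_n$, with the same Laplace
transforms. Thus $s\in\cG_n$ if and only if $E_s$ is a positive measure.

The distribution $E_s$ is homogeneous of degree $(n+1)s-2n-1$. Regard $V_n$ as
the space of binary forms of degree $2n$. Then $H_n$, and hence $E_s$, is
invariant under $SL_2(\bR)$.

\subsection{Differential equations}
Write
$$
(e_1,\ldots,e_{2n})=(z_1,\ldots,z_n,\bar z_1,\ldots,\bar z_n),\qquad
e_{ab}=e_a-e_b,\qquad \partial_a=\frac{\partial}{\partial e_a},
$$
and put $t=1+\tau=2-s$. Define
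\begin{equation}\label{eqn:L}
L_a=\partial_a^2+t\sum_{b\neq a}\frac{\partial_a-\partial_b}{e_{ab}},
\qquad a=1,\ldots,2n.
\end{equation}

\begin{proposition}\label{PDE}
For all $s$ and $a$ we have $L_aE_s=0$ on $\{d>0,\ z\in U_n\}$.
\end{proposition}

\begin{proof}
We may assume that $\re s$ is large. For $f\in V_n\otimes\bC$, define a
quadratic vector field $Y$ on $V_n^*\otimes\bC$ by
$$
Y(\theta)(h)=(\theta\otimes\theta)
\left(\frac{h(X)f(X')-h(X')f(X)}{X-X'}\right),\qquad h\in V_n.
$$
(This is a Hamiltonian field of the Atiyah-Hitchin bracket; cf.\
\cite{Fay-Gek}.) We claim that
\begin{equation}\label{eqn:Y}
\Div Y=-2\theta(f'),\qquad Y\log H_n=-\theta(f').
\end{equation}
For $f=X^l$ and $h=X^k$, the coefficient of $X^k$ in the symmetric polynomial
above is $-X'^{\,l-1}$ if $k<l$, and $0$ otherwise. Summing over $k$ gives the
first identity.

It suffices to check the second on the Zariski dense set of
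$\theta=\sum_{j=0}^np_j\delta_{m_j}$ with $p_j\neq0$ and distinct $m_j$. The
differential of $\log H_n$ at $\theta$ is evaluation on
$h=\sum_j\ell_j^2/p_j$, where the $\ell_j$ are the Lagrange polynomials of the
nodes. Put $r_j=\sum_{k\neq j}(m_j-m_k)^{-1}$. Then $h(m_j)=1/p_j$ and
$h'(m_j)=2r_j/p_j$. The terms of $Y(\theta)(h)$ with $X\neq X'$ add up to
$-2\sum p_jr_jf(m_j)$, and those with $X=X'$ add up to
$2\sum p_jr_jf(m_j)-\theta(f')$. This proves (\ref{eqn:Y}).

Now take $f=f_a=D/(X-e_a)$. Then $Y(\theta)(D)=\theta(f_a)^2$, so
$$
\Div\left(e^{\theta(D)}H_n^{-s}Y\right)
=e^{\theta(D)}H_n^{-s}\left(\theta(f_a)^2-t\,\theta(f_a')\right).
$$
We have $\partial_aD=-f_a$, $\partial_a^2D=0$ and
$f_a'=\sum_{b\neq a}(f_a-f_b)/e_{ab}$. Hence the right-hand side equals
$H_n^{-s}L_ae^{\theta(D)}$. Its integral over the cycle in
(\ref{eqn:garding}) vanishes.
\end{proof}

If all the $L_a$ annihilate a function, its derivatives
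$\prod_{a\in S}\partial_a$, $S\subset\{1,\ldots,2n\}$, satisfy a closed first
order system whose coefficients are holomorphic where the $e_a$ are distinct.
So $E_s$ is real analytic on $U_n$, and it continues to a multivalued
holomorphic function of $2n$ independent distinct points. Whenever we speak of
holomorphic functions or of monodromy, $z_j$ and $\bar z_j$ are treated as
independent.

The next lemma is proved in Section \ref{appunique}. See \cite{Flo-Kle} for
related uniqueness theorems on the real line.

\begin{lemma}\label{unique}
Let $\tau<-\frac12$ and $2\tau\notin\bZ$. Up to a scalar, there is at most one
solution of $L_1R=\cdots=L_{2n}R=0$ on $U_n^0$ which tends to $0$ whenever one
of the $y_j$ tends to $0$.
\end{lemma}

\section{The Knizhnik-Zamolodchikov Equation}\label{KZ}

\subsection{Leading coefficients}\label{leading}
Let $P_{ab}$ exchange the factors $a$ and $b$ of $(\bC^2)^{\otimes2n}$. We use
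the equation of \cite{Kni-Zam} in the form
\begin{equation}\label{eqn:KZ}
d\Phi=\tau\sum_{a<b}(P_{ab}-1)\,d\log e_{ab}\;\Phi.
\end{equation}
This connection is flat and commutes with the diagonal action of $SU(2)$. On
$k$ tensor factors, the operator $\Omega_k=\sum_{a<b}(1-P_{ab})$ acts on the
isotypic component of spin $l$ by the scalar
$$
b(k,l)=\frac{k(k+2)}4-l(l+1)\geq0.
$$
If $k$ of the points are written as $z+\rho\zeta_a$, then (\ref{eqn:KZ}) has a
logarithmic pole along $\rho=0$ with residue $-\tau\Omega_k$.

We recall the local theory \cite{Yos-Tak}. Suppose that a flat connection on a
polydisc has logarithmic poles along $q_1\cdots q_p=0$, with constant
semisimple residues, and that no two eigenvalues of a residue differ by a
nonzero integer. Then each solution is uniquely a sum of solutions
$$
q_1^{\nu_1}\cdots q_p^{\nu_p}\Phi_\nu,
$$
where $\nu$ runs over the joint eigenvalues and $\Phi_\nu$ is holomorphic. We
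call $\Phi_\nu|_{q=0}$ the \emph{leading coefficient} of exponent $\nu$. It is
an arbitrary solution of the induced connection on the joint eigenspace, and
it determines $\Phi_\nu$. Leading coefficients can be taken one divisor at a
time, in any order. The decomposition depends holomorphically on parameters.

\subsection{The matrix $M$}
Let $v_I$, $I\subset\{1,\ldots,n\}$, be the standard basis of
$(\bC^2)^{\otimes n}$, and put
$$
\omega=\sum_J(-1)^{|J|}v_J\otimes v_{J^c}\in(\bC^2)^{\otimes2n}.
$$
This is the product over $j$ of the invariant vectors in the factors $j$ and
$n+j$. Every vector is uniquely of the form $(M\otimes1)\omega$, where $M$ is
an operator on $(\bC^2)^{\otimes n}$. Let $\sigma^0=1$, let
$\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices, and let $\sigma_j^\mu$ act
on the factor $j$. We have $P=\frac12\sum_{\mu=0}^3\sigma^\mu\otimes\sigma^\mu$,
and $(\sigma_k^\mu+\sigma_{n+k}^\mu)\omega=0$ for $\mu>0$. So for
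$j,k\leq n$ the transpositions act on $M$ as follows:
\begin{equation}\label{eqn:action}
\begin{gathered}
P_{jk}:M\mapsto P_{jk}M,\qquad P_{n+j,n+k}:M\mapsto MP_{jk},\\
P_{j,n+k}-1:M\mapsto-\frac12\sum_{\mu=0}^3\sigma_j^\mu M\sigma_k^\mu.
\end{gathered}
\end{equation}

Let $2\tau\notin\bZ$. The residue of (\ref{eqn:KZ}) along $y_j=0$ has
eigenvalues $0$ and $-2\tau$. The joint eigenspace for
$(-2\tau,\ldots,-2\tau)$ is $\bC\omega$, and the induced connection on it has
the solution $\prod_{j<k}(x_k-x_j)^{-2\tau}\omega$. Define
$\Phi=(M\otimes1)\omega$ to be the solution on $U_n^0$ such that
$\prod_j(2y_j)^{2\tau}M$ is holomorphic near $y=0$ and
$$
\prod_j(2y_j)^{2\tau}M\,\Big|_{y=0}=\prod_{j<k}(x_k-x_j)^{-2\tau}\cdot 1.
$$
It is holomorphic in $\tau$. By uniqueness $\Phi$ is $SU(2)$-invariant, so $M$
commutes with $SU(2)$. In particular $M_{IJ}=0$ unless $|I|=|J|$.

We write $M^{(n)}$ and $F^{(n)}$ when the number of points matters, with
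$M^{(0)}=F^{(0)}=1$. Put $Q_j=\prod_{k\neq j}|x_j-z_k|^2$. The connection
induced along the single wall $y_j=0$ is (\ref{eqn:KZ}) for the remaining
points, twisted by $Q_j^{-\tau}$. Therefore
\begin{equation}\label{eqn:wallM}
M^{(n)}=(2y_j)^{-2\tau}\left(Q_j^{-\tau}\,1_j\otimes M^{(n-1)}+O(y_j)\right).
\end{equation}
The entry $W_{IJ}$ has a pole at $y_j=0$ only if $j$ lies in both or in neither
of $I$ and $J$. In each case its polar part is $(2y_jQ_j)^{-1}$ times the
corresponding entry for the remaining points. Hence
\begin{equation}\label{eqn:wallF}
F^{(n)}=2(2y_j)^{-1-2\tau}\left(Q_j^{-1-\tau}F^{(n-1)}+O(y_j)\right).
\end{equation}
In particular $F$ is not identically zero.

\subsection{Proof of Theorem \ref{formula}}
For a subset $S\subset\{1,\ldots,2n\}$ of size $n$, let $\Phi_S$ be the
corresponding coordinate of $\Phi$, and put
$$
w_S=\prod_{a\in S,\,b\notin S}\frac1{e_{ab}}.
$$
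If $S=I\cup(n+J^c)$ with $|I|=|J|=r$, then $\Phi_S=(-1)^rM_{IJ}$ and
$$
w_S=(-1)^{r(n-r)}\,i^{(n-r)^2-r^2}\,W_{IJ}=i^{n^2}(-1)^rW_{IJ}.
$$
So $F=i^{-n^2}\sum_S\Phi_Sw_S$. We need two lemmas, proved in Sections
\ref{appcoset} and \ref{appbound}.

\begin{lemma}\label{coset}
For every solution $\Phi$ of (\ref{eqn:KZ}), the function $\sum_S\Phi_Sw_S$ is
annihilated by all the $L_a$.
\end{lemma}

\begin{lemma}\label{bound}
Let $\tau$ range over a compact subset of
$\{\re\tau<\frac12,\ 2\tau\notin\bZ\}$. On each bounded subset of $U_n^0$, the
functions $|F|\prod_{a<b}|e_{ab}|$ have a common integrable majorant.
\end{lemma}

Let $\Sigma$ be the connected open set $\{\re s>\frac12,\ 2s\notin\bZ\}$. On
the half-space of $V_n$ where the coefficient $d$ of $X^{2n}$ is positive, let
$\tilde E_s$ equal $d^{(n+1)s-2n-1}F(z)$ at the polynomials (\ref{eqn:D}), and
$0$ elsewhere. The Jacobian of (\ref{eqn:D}) is a constant multiple of
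$d^{2n}\prod_{a<b}|e_{ab}|$. By Lemma \ref{bound}, $\tilde E_s$ is a
holomorphic family of nonzero locally integrable functions for $s\in\Sigma$.

For large real $s\in\Sigma$, both $E_s$ and $F$ tend to $0$ at the walls
$y_j=0$. Proposition \ref{PDE} and Lemmas \ref{unique} and \ref{coset} show
that $E_s$ and $\tilde E_s$ are then proportional. The identity
$$
\langle E_s,\varphi\rangle\langle\tilde E_s,\psi\rangle
=\langle E_s,\psi\rangle\langle\tilde E_s,\varphi\rangle
$$
for test functions $\varphi,\psi$ continues analytically. So
$E_s=c(s)\tilde E_s$ on $\{d>0\}$ for all $s\in\Sigma$.

Now let $s\in\Sigma$ be real. We have $E_s=0$ on $\{d<0\}$, and $SL_2(\bR)$
moves any nonzero form to one with $d\neq0$. Hence $E_s$ is locally integrable
on $V_n\setminus\{0\}$. Its degree of homogeneity exceeds $-\dim V_n$, so it is
locally integrable on $V_n$, with no part supported at the origin. Since
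$E_s\neq0$, we have $c(s)\neq0$. Finally, $c(s)$ is real by
(\ref{eqn:wallF}). Theorem \ref{formula} is proved. \qed

\begin{corollary}\label{criterion}
Let $s>\frac12$ and $2s\notin\bZ$. Then $F$ continues to a single-valued, real
valued, real analytic function on $U_n$. It is symmetric in $z_1,\ldots,z_n$,
and its sign is invariant under $SL_2(\bR)$. We have $s\in\cG_n$ if and only if
$F\geq0$.
\end{corollary}

\begin{proof}
The first assertions hold for $E_s$. If $F\geq0$, then $E_s$ is $c(s)$ times a
positive measure, and $c(s)>0$ because $H_n^{-s}>0$. If $s\in\cG_n$, then
$c(s)F\geq0$, while $F$ takes positive values by (\ref{eqn:wallF}).
\end{proof}

\section{Initial Condition}\label{initial}

In this section $\tau$ is real and \emph{nonresonant}. This means that
$2\tau\notin\bZ$ and that $\tau(b(k,l)-b(k,l'))\notin\bZ$ for all $k\leq n$ and
all distinct spins $l,l'$ of $(\bC^2)^{\otimes k}$. Irrational numbers are
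nonresonant. For $n=2$ the condition is $2\tau\notin\bZ$, and for $n=3$ it is
$2\tau,3\tau\notin\bZ$.

Write $z_j=z+\rho\zeta_j$ for all $j$. By (\ref{eqn:action}), the residues along
$\rho=0$ and $\bar\rho=0$ are left and right multiplication by
$-\tau\Omega_n$. These agree on operators which commute with $SU(2)$. Hence
\begin{equation}\label{eqn:cluster}
M=\sum_l|\rho|^{-2\tau b(n,l)}\left(A_l^{(n)}+O(\rho)\right),
\end{equation}
where each bracket is holomorphic in $(\rho,\bar\rho)$, and the leading
coefficient $A_l^{(n)}$ is an operator on the component of spin $l$. It
commutes with $SU(2)$, and it depends on $z$ only through a real power of
$\im z$. We take $z=i$ and put $A^{(n)}=\bigoplus_lA_l^{(n)}$. The induced
connection is
\begin{equation}\label{eqn:congruence}
dA^{(n)}=\Gamma A^{(n)}+A^{(n)}\Gamma^*,\qquad
\Gamma=\tau\sum_{j<k\leq n}(P_{jk}-1)\,d\log(\zeta_j-\zeta_k).
\end{equation}
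So the values of $A^{(n)}$ at different $\zeta$ are congruent.

Let $\Pi_{k,\pm}$ be the orthogonal projection onto the subspace where the last
$n-1$ factors have spin $k$ and all $n$ factors have spin $k\pm\frac12$. It
commutes with $1\otimes A_k^{(n-1)}$. Define
\begin{equation}\label{eqn:a}
a_\pm(r)=\frac{\Gamma(1-2\tau)\,\Gamma(1\mp r\tau)}
{\Gamma(1-\tau)\,\Gamma(1-\tau\mp r\tau)}.
\end{equation}

\begin{proposition}\label{recursion}
Let $n\geq2$, and let $\zeta_j=\eta\zeta_j'$ for $j\geq2$, where $\eta>0$ is
small. Then
\begin{gather*}
A^{(n)}=T\,\eta^{-\tau\Omega_{n-1}}\,B\,\eta^{-\tau\Omega_{n-1}}\,T^*,\\
B=\sum_{k,\pm}\kappa_{k,\pm}\,a_\pm(2k+1)\,\Pi_{k,\pm}
\left(1\otimes A_k^{(n-1)}(\zeta')\right).
\end{gather*}
Here $\Omega_{n-1}$ acts on the last $n-1$ factors, $T$ is holomorphic in
$\eta$ with $T(0)=1$, and the scalars $\kappa_{k,\pm}$ are positive.
\end{proposition}

\begin{proof}
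By (\ref{eqn:congruence}), the first formula holds for some $B$ independent of
$\eta$. The blocks of $B$ are the leading coefficients of $M$ at
$\rho=\bar\rho=\eta=\bar\eta=0$. We compute them in the opposite order, by
first collapsing $z_2,\ldots,z_n$ to a point $z$.

Let $M_{kk'}$ be the resulting leading coefficient, where $k$ and $k'$ are the
spins of the cluster and of its conjugate. It solves the induced equation in
the four points $z_1,z,\bar z_1,\bar z$. At $y_1=0$ it has only the exponent
$-2\tau$. By (\ref{eqn:wallM}) and (\ref{eqn:cluster}), its leading coefficient
there is $0$ if $k\neq k'$, and is a positive multiple of
$1\otimes A_k^{(n-1)}$ if $k=k'$. So $M_{kk'}=0$ for $k\neq k'$.

The induced equation involves only the action of $SU(2)$ on each cluster. On
invariant vectors it reduces, by M\"obius covariance, to an equation in the
cross-ratio $\xi=|z_1-z|^2/|z_1-\bar z|^2\in(0,1)$. Up to a product of real
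powers of the distances between the four points, we therefore have
\begin{equation}\label{eqn:four}
M_{kk}=\left(m_+(\xi)\Pi_{k,+}+m_-(\xi)\Pi_{k,-}\right)
\left(1\otimes A_k^{(n-1)}\right).
\end{equation}
To find $m_\pm$, place the four points at $\xi,0,1,\infty$, and put $r=2k+1$.
The eigenvalue of $\sum_{j=2}^nP_{1j}$ on $\Pi_{k,+}$ exceeds that on
$\Pi_{k,-}$ by $r$. By (\ref{eqn:action}), $\frac12(1-P_{1,n+1})$ is the
normalized partial trace over the first factor. It replaces both $m_+$ and
$m_-$ by
$$
\bar m=\frac{r+1}{2r}\,m_++\frac{r-1}{2r}\,m_-.
$$
After removing a power of $\xi$, the equation becomes
\begin{equation}\label{eqn:system}
m_+'=\frac{r\tau}{\xi}m_++\frac{2\tau}{1-\xi}\bar m,\qquad
m_-'=\frac{2\tau}{1-\xi}\bar m.
\end{equation}
We want the solution for which $(1-\xi)^{2\tau}m_\pm$ is holomorphic and equal
to $1$ at $\xi=1$. Eliminating $m_+$ gives
$$
\xi(1-\xi)m_-''-\left(r\tau+(1+2\tau-r\tau)\xi\right)m_-'+\tau^2(r-1)m_-=0,
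$$
the hypergeometric equation with parameters $(\tau,\tau-r\tau;-r\tau)$. Thus
$$
m_-=(1-\xi)^{-2\tau}\,{}_2F_1(-\tau-r\tau,-\tau;1-2\tau;1-\xi).
$$
By Gauss's connection formula, the coefficient of $\xi^0$ in $m_-$ is $a_-(r)$.
The system (\ref{eqn:system}) is invariant under
$(m_+,m_-,r)\mapsto(\xi^{-r\tau}m_-,\xi^{-r\tau}m_+,-r)$, so the coefficient of
$\xi^{r\tau}$ in $m_+$ is $a_+(r)$. These are the two leading coefficients at
$z_1=z$, and the formula for $B$ follows.
\end{proof}

The operator $A^{(1)}$ is a positive scalar. If $0<\tau<1/(n+1)$, then
$a_\pm(r)>0$ for $1\leq r\leq n$. Induction on $n$ now gives:

\begin{corollary}\label{Apositive}
If $\tau$ is irrational and $0<\tau<1/(n+1)$, then $A^{(n)}$ is positive
definite.
\end{corollary}

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

\subsection{The vertical flow}
Fix $z\in U_n^0$ and let $M(\lambda)=M(z_1+i\lambda,\ldots,z_n+i\lambda)$ for
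$\lambda>-\min_jy_j$. Note that
$$
\frac{i}{z_j-\bar z_k+2i\lambda}
=\int_0^\infty e^{ipz_j}\,\overline{e^{ipz_k}}\,e^{-2\lambda p}\,dp.
$$
By (\ref{eqn:KZ}) and (\ref{eqn:action}),
\begin{equation}\label{eqn:flow}
\frac{dM}{d\lambda}=-\tau\cK_\lambda(M),\qquad
\cK_\lambda(M)=\int_0^\infty e^{-2\lambda p}
\sum_{\mu=0}^3K^\mu(p)MK^\mu(p)^*\,dp,
\end{equation}
where $K^\mu(p)=\sum_je^{ipz_j}\sigma_j^\mu$. The map $\cK_\lambda$ preserves
positive semidefinite matrices, which proves statement (a). Expand the solution
of (\ref{eqn:flow}) as a series of iterated integrals. It follows that if
$M(\lambda_0)$ is positive definite, then so is $M(\lambda)$ whenever
$\tau(\lambda_0-\lambda)\geq0$.

\subsection{Positivity of $M$}

\begin{proposition}\label{Mpositive}
If $\tau$ is irrational and $\tau<1/(n+1)$, then $M$ is positive definite on
$U_n^0$.
\end{proposition}

\begin{proof}
Suppose first that $\tau<0$. As $\lambda$ decreases to $-\min_jy_j$, one or
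more of the points reach the real axis, at distinct places. Apply
(\ref{eqn:wallM}) to each of them. By induction on $n$, $M(\lambda)$ is
positive definite near this end of the interval. Hence so is $M(0)$.

Now suppose that $\tau>0$. Write $M=\bigoplus_lM_l$ according to spin. Each
$K^\mu(p)$ changes the spin by at most one, $K^\mu(p)=K^\mu(0)+O(p)$, and
$K^\mu(0)$ preserves the spin. Since $M$ commutes with $SU(2)$,
$$
\sum_\mu K^\mu(0)M_lK^\mu(0)=2\gamma_lM_l,\qquad
\gamma_l=\frac{n^2}2+2l(l+1)=n(n+1)-2b(n,l).
$$
So as $\lambda\to\infty$, the block of spin $l$ of $\cK_\lambda(M)$ is
$$
\frac{\gamma_l}{\lambda}M_l+O(\lambda^{-2})\|M_l\|
+O(\lambda^{-3})\left(\|M_{l-1}\|+\|M_{l+1}\|\right).
$$
Put $N_l=\lambda^{\tau\gamma_l}M_l$. Since
$\gamma_l-\gamma_{l-1}=4l\leq2n$, we obtain
$$
\left\|\frac{dN}{d\lambda}\right\|
\leq C\left(\lambda^{-2}+\lambda^{-3+2n\tau}\right)\|N\|.
$$
The coefficient is integrable at infinity because $n\tau<1$. Therefore
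$N(\lambda)$ has a limit.

On invariant vectors $\Omega_{2n}=n(n+1)$, so $M(z)$ is homogeneous of degree
$-\tau n(n+1)$. Apply (\ref{eqn:cluster}) with $\rho=1/\lambda$ and
$\zeta_j=z_j$. It expands $N_l$ in the powers
$\lambda^{2\tau(b(n,l')-b(n,l))-q}$ with integers $q\geq0$. As $\tau$ is
irrational, the constant term is $A_l^{(n)}$. So the limit of $N$ is $A^{(n)}$,
which is positive definite by Corollary \ref{Apositive}.

The equation for $N$ commutes with taking adjoints, and a solution is
determined by its limit. So $N$ is Hermitian. It follows that $M(\lambda)$ is
positive definite for large $\lambda$, and hence for $\lambda=0$.
\end{proof}

\subsection{Conclusion}
The Cauchy matrix $(c_{jk})$ is positive definite, and so is its matrix of
minors of any given size. By Cauchy's determinant formula,
$$
\prod_{j\in I,\,k\in J}c_{jk}
=\frac{\det(c_{jk})_{j\in I,\,k\in J}}{\Delta_I\bar\Delta_J},\qquad
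\Delta_I=\prod_{j<k\text{ in }I}(z_j-z_k).
$$
The Schur product theorem and (\ref{eqn:W}) show that $W$ is positive definite.
By Proposition \ref{Mpositive}, $F>0$ on $U_n^0$ for every irrational
$\tau<1/(n+1)$. By Corollary \ref{criterion}, every irrational $s>n/(n+1)$
belongs to $\cG_n$. Since $\cG_n$ is closed, Theorem \ref{general} follows.
\qed

\section{Proof of Theorem \ref{exact}}\label{proofexact}

\subsection{Three colliding points}\label{three}
Let $n=3$, $0<\tau<\frac12$ and $\tau\neq\frac13$. Put $z_j=i+\rho\zeta_j$ with
$\rho>0$. The dominant term of (\ref{eqn:cluster}) has spin $\frac12$, and
$b(3,\frac12)=3$. The dominant entries of $W$ are those with $|I|=1,2$, and
they have order $\rho^{-4}$. These two blocks contribute equally, because
$u_{I^c}=u_I$ and $M$ commutes with $(\sigma^1)^{\otimes3}$. Hence
\begin{equation}\label{eqn:G}
F=\rho^{-4-6\tau}\left(G(\zeta)+o(1)\right),\qquad
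G=\frac1{16}\sum_{j,k}(A_{1/2}^{(3)})_{\{j\}\{k\}}\,u_j\bar u_k,
\end{equation}
where $u_j=\prod_{k\neq j}(\zeta_j-\zeta_k)^{-1}$. By Corollary
\ref{criterion}, $G$ continues to a single-valued symmetric function of three
distinct points of $\bC$.

The nonzero vector $u$ lies in the plane $u_1+u_2+u_3=0$, which is the part of
spin $\frac12$ of this block. By Proposition \ref{recursion}, $B$ is diagonal on
this plane in the basis $(0,1,-1)$, $(2,-1,-1)$. Its entries $b_0$ and $b_1$ are
positive multiples of $a_+(1)a_-(2)$ and $a_-(3)a_+(2)$. By (\ref{eqn:a}),
$b_0>0$, and $b_1$ has the sign of $1-3\tau$. Solving (\ref{eqn:congruence}), we
get
\begin{equation}\label{eqn:blocks}
G=b_0|f_0|^2+b_1|f_1|^2.
\end{equation}
Here $f_0,f_1$ are the pairings of $u/4$ with a basis of solutions of the three
point equation. They are therefore multivalued holomorphic functions without
common zeros. They are translation invariant and homogeneous of degree
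$-2-3\tau$. As $\eta=\zeta_2-\zeta_3\to0$, the function $f_0$ is asymptotic to a
nonzero multiple of $\eta^{-1-2\tau}$, while $f_1=O(\eta^{-1})$. Thus
\begin{equation}\label{eqn:Gpair}
\lim_{\eta\to0}|\eta|^{2+4\tau}G>0.
\end{equation}

\begin{proposition}\label{negative}
If $0<\tau<\frac13$, then $G>0$. If $\frac13<\tau<\frac12$, then $G$ takes a
negative value, and hence so does $F^{(3)}$.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{eqn:blocks}). For the second, suppose
that $b_1<0$ and $G\geq0$. The function
$$
\hat G=G\prod_{j<k}|\zeta_j-\zeta_k|^{(4+6\tau)/3}
$$
descends to the sphere with three punctures. By (\ref{eqn:Gpair}) and symmetry
it tends to $+\infty$ at each puncture. Locally $\hat G=|g_0|^2-|g_1|^2$, where
$g_0,g_1$ are holomorphic without common zeros. So $g_0\neq0$ and
$|g_1/g_0|\leq1$. The maximum modulus principle gives $|g_1/g_0|<1$, since
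$\hat G\not\equiv0$. Then
$$
\log\hat G=\log|g_0|^2+\log(1-|g_1/g_0|^2)
$$
is a nonconstant superharmonic function which attains its minimum. This is
impossible.
\end{proof}

\subsection{An elliptic equation}

\begin{lemma}\label{hopf}
Let $n\in\{2,3\}$ and $0<\tau<\frac12$. If $F\geq0$ on $U_n$, then $F>0$ on
$U_n$.
\end{lemma}

\begin{proof}
Consider the real vector fields $Y_k=\sum_ae_a^k\partial_a$, $k=0,1,2$. The
$SL_2(\bR)$-invariance of $E_s$ gives $Y_kF=\varphi_kF$ with smooth real
functions $\varphi_k$. Fix a point of $U_n$. Let $D$ be the corresponding monic
polynomial and $\ell_a$ the Lagrange polynomials of its $2n$ roots. Define the
constants
$$
\kappa_a=D'(e_a)^2\int_0^1\ell_a(X)\,dX.
$$
For any real $C$, the real operator
$$
L=\sum_a\kappa_aL_a+C\sum_{k=0}^2Y_k(Y_k-\varphi_k)
$$
annihilates $F$.

Let $p\neq0$ be a real covector at the chosen point which vanishes on the
$Y_k$, and put $p_a=p(\partial_a)$. Then $\sum_ap_a/(X-e_a)=g/D$, where $g$ is
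a nonzero real polynomial of degree at most $2n-4$. Since $n\leq3$, we have
$\deg g^2\leq4n-8\leq2n-1$. So Lagrange interpolation is exact for $g^2$, and
$$
\sum_a\kappa_ap_a^2=\sum_ag(e_a)^2\int_0^1\ell_a\,dX=\int_0^1g^2\,dX>0.
$$
Hence $L$ is elliptic near the chosen point when $C$ is large.

A nonnegative solution of a uniformly elliptic equation with bounded
coefficients on a ball is either positive or identically zero
\cite[Section 3.2]{Gil-Tru}. Since $F$ is real analytic and not identically
zero on the connected set $U_n$, it is positive at the chosen point.
\end{proof}

\subsection{Positivity near the boundary}
Write $F_\tau$ to display the parameter. Note that every $\tau\in(0,1/n)$ is
nonresonant for $n\in\{2,3\}$.

\begin{lemma}\label{boundary}
Let $n\in\{2,3\}$ and $\tau_\nu\to\tau\in(0,1/n)$. Assume that
$F^{(m)}_\tau>0$ on $U_m$ for all $m\leq n$. Then for any sequence
$z^\nu\in U_n$ we have $F_{\tau_\nu}(z^\nu)>0$ for infinitely many $\nu$.
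\end{lemma}

\begin{proof}
We may pass to subsequences, permute the points and apply elements of
$SL_2(\bR)$. If the hyperbolic distance of the closest pair stays bounded, move
one member of the pair to $i$. Otherwise move to $i$ a point within bounded
distance of all the geodesic segments joining the $z_j^\nu$. After a rotation
about $i$, the sequence converges in $\bC^n$. If the limit lies in $U_n$ we are
done. Otherwise the limit is of one of the following types:
\begin{enumerate}
\item The points are distinct, and at least one is real.
\item $z_{n-1}=z_n=i$, and $z_1\neq i$ if $n=3$.
\item $n=3$ and $z_1=z_2=z_3=i$.
\end{enumerate}
In case (3) we may assume that the rescaled triangles converge, either to three
distinct points or with $\zeta_2=\zeta_3\neq\zeta_1$. After a further
rotation, we may assume that the $z^\nu$ lie in the closure of $U_n^0$, and that
distinct limit points have distinct real parts.

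Near the limit, the connection has logarithmic poles with normal crossings in
the coordinates $y_j$, $\rho,\bar\rho$, $\eta,\bar\eta$ used above. The entries
of $W$ are meromorphic with poles along the same divisors. Since $\tau>0$, a
single term of the decomposition of Section \ref{leading} dominates, namely
the one in which every cluster has the least possible spin. So
$F_{\tau_\nu}(z^\nu)$ is a positive factor times $\Lambda+o(1)$, where $\Lambda$
can be computed at the parameter $\tau$ by iterated limits. It remains to see
that $\Lambda>0$.

In case (1), this follows from (\ref{eqn:wallF}) and the hypothesis.

In case (2), let $\Pi$ be the projection onto the invariant vector of the last
two factors. Then $A_0^{(2)}$ is a positive multiple of $a_-(2)\Pi$, and
$a_-(2)>0$. If $n=3$, we use (\ref{eqn:four}) with $k=0$, where
$m_+=\xi^\tau(1-\xi)^{-2\tau}$. So the dominant coefficient of $M$ is a positive
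multiple of $\Pi$, whether or not $z_1$ becomes real. The dominant entries of
$W$ are those where each of $I,J$ contains exactly one of $n-1,n$. In each block
they are asymptotic to a positive multiple of
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Hence
$\Lambda>0$.

In case (3), we use Proposition \ref{negative} and (\ref{eqn:Gpair}).
\end{proof}

\subsection{Conclusion}
We claim that $F_\tau^{(n)}>0$ on $U_n$ for $n\in\{2,3\}$ and $0<\tau<1/n$. We
have $F^{(1)}>0$, and we treat $n=2$ before $n=3$. The set of
$\tau\in(0,1/n)$ for which the claim holds is closed by Lemma \ref{hopf} and
open by Lemma \ref{boundary}. It contains every irrational $\tau<1/(n+1)$ by
Section \ref{proofgeneral} and Lemma \ref{hopf}. This proves the claim.
Corollary \ref{criterion} and Theorem \ref{general} now give
$$
[\tfrac12,\infty)\subset\cG_2,\qquad[\tfrac23,\infty)\subset\cG_3.
$$
By Proposition \ref{negative}, $\cG_3$ does not meet $(\frac12,\frac23)$.

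Finally, $\cG_{n+1}\subset\cG_n$. Indeed, add $R>0$ to $\theta_{2n+2}$. As
$R\to\infty$, the function $R^sH_{n+1}^{-s}$ converges with all its derivatives
to $H_n^{-s}$, and restriction maps $\cC_{n+1}$ onto $\cC_n$. In particular
$\cG_n\subset\cG_1$ does not meet $(0,\frac12)$, while $0,\frac12\in\cG_n$ by
(\ref{eqn:known}). Theorem \ref{exact} is proved. \qed

\section{Applications}\label{applications}

Theorem \ref{exact} can be stated for a multiaffine polynomial on an orthant,
which is the original setting of \cite{Sco-Sok}.

\begin{corollary}
Let
$$
P(p_1,\ldots,p_7)=\sum_{S\subset\{1,\ldots,7\},\ |S|=4}\ \prod_{j<k\text{ in }S}
(k-j)^2\prod_{j\in S}p_j.
$$
For $s\geq0$, the function $P^{-s}$ is completely monotone on $(0,\infty)^7$ if
and only if $s=0$, $s=\frac12$ or $s\geq\frac23$.
\end{corollary}

\begin{proof}
The map $p\mapsto\sum_jp_j\delta_j$ is an isomorphism $\bR^7\to V_3^*$ which
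sends the orthant into $\cC_3$. By the Cauchy-Binet formula, it pulls $H_3$ back
to $P$. Any measure representing $P^{-s}$ on the orthant equals $E_s$, by the
uniqueness of the Laplace transform.
\end{proof}

The $\alpha$-determinantal point process of Shirai and Takahashi
\cite{Shi-Tak} with kernel $K$ is defined by the Laplace functional
$\det(1+\alpha(1-e^{-f})K)^{-1/\alpha}$. They conjectured that it exists for all
$\alpha\in(0,2]$ when $K$ is real symmetric and positive semidefinite.
Br\"and\'en \cite{Bra} showed that this is false for general $K$.

\begin{corollary}
Let $\mu$ be a positive measure on $\bR$ with infinite support and finite
moments, and let $K$ be the orthogonal projection of $L^2(\mu)$ onto the
polynomials of degree at most $n$. The $\alpha$-determinantal process with
kernel $K$ exists for all $0<\alpha\leq1+1/n$. If $n=3$, it exists for all
$0<\alpha\leq\frac32$.
\end{corollary}

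\begin{proof}
Put $s=1/\alpha\in\cG_n$. Let $D$ be a random nonnegative polynomial with law
$H_n(\mu)^se^{-\mu(D)}E_s$. The Poisson process with random intensity
$\alpha D\mu$ has Laplace functional
$$
\left(\frac{H_n\left((1+\alpha(1-e^{-f}))\mu\right)}{H_n(\mu)}\right)^{-s}
=\det\left(1+\alpha(1-e^{-f})K\right)^{-1/\alpha}.
$$
\end{proof}

\begin{appendix}
\section{Computations}\label{computations}

\subsection{Proof of Lemma \ref{unique}}\label{appunique}
Let $R$ be annihilated by all the $L_a$, where $2t\notin\bZ$. We study $R$ near a
point where exactly two of the $e_a$ coincide. Relabel them as $e_1=x+\delta$ and
$e_2=x-\delta$. Modulo first order operators whose coefficients are holomorphic
near this point, we have
$$
2(L_1+L_2)\equiv\partial_\delta^2+\frac{2t}\delta\partial_\delta+\partial_x^2,
\qquad L_1-L_2\equiv\partial_x\partial_\delta,\qquad
L_k\equiv\partial_k^2\quad(k\geq3).
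$$
For $S\subset\{3,\ldots,2n\}$ put $\partial_S=\prod_{k\in S}\partial_k$. Let
$\cM$ be the span, with holomorphic coefficients, of all $\partial_SR$,
$\partial_x\partial_SR$ and $\partial_\delta\partial_SR$. The equations
$L_kR=0$ and induction on $|S|$ show that $\partial_SYR\in\cM$ for every
holomorphic first order operator $Y$. Hence
$$
\partial_x\partial_\delta\partial_SR\in\cM,\qquad
\left(\partial_\delta^2+\frac{2t}\delta\partial_\delta+\partial_x^2\right)
\partial_SR\in\cM.
$$
Let $v$ be the vector formed by the generators of $\cM$ and the
$\partial_x^2\partial_SR$. It follows that
$\partial_\delta v=(C_0/\delta+C_1)v$, where $C_1$ is holomorphic and $C_0$ is
diagonal with entries $0$ and $-2t$. So $R$ is a holomorphic function plus
$\delta^{-2t}$ times a holomorphic function. The two terms have different
monodromy, so each is a solution.

The indicial polynomial of $L_1+L_2$ is $\nu(\nu-1+2t)$. Therefore
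$$
R=R_0+\delta^{1-2t}R_1
$$
with $R_0,R_1$ holomorphic, and each $R_j$ is determined by its restriction to
$\delta=0$. Let $A=R_1|_{\delta=0}$. The lowest order terms of $L_1-L_2$ and of
$L_k$ give
\begin{gather*}
\partial_xA+t\sum_{k\geq3}\frac{A}{x-e_k}=0,\\
\left(L_k'+t\,\frac{2\partial_k-\partial_x}{e_k-x}
-\frac{t(1-2t)}{(e_k-x)^2}\right)A=0,
\end{gather*}
where $L_k'$ is the operator (\ref{eqn:L}) in the variables
$e_3,\ldots,e_{2n}$. The first equation says that $A=\prod_k(e_k-x)^{-t}R'$
with $R'$ independent of $x$. On substitution, the second becomes $L_k'R'=0$.

Call a solution on $U_n^0$ \emph{pure} if its monodromy around each wall $y_j=0$
is multiplication by $e^{-4\pi it}$, that is, if $R_0=0$ at each wall. The map
$R\mapsto R'$ at the first wall is injective on pure solutions, and its values
are pure solutions for $n-1$ points. By induction, the pure solutions form a
space of dimension at most one. Under the hypotheses of the lemma we have
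$1-2t>0$ and $R\to0$ at each wall. So $R_0$ vanishes on the wall, hence
identically, and $R$ is pure. \qed

\subsection{Proof of Lemma \ref{coset}}\label{appcoset}
Let $w=(w_S)$, and let $\langle\ ,\ \rangle$ be the standard symmetric bilinear
form. Put
$$
h_a=\sum_{b\neq a}\frac{P_{ab}-1}{e_{ab}},\qquad \nabla_a=\partial_a+\tau h_a.
$$
Then $\partial_a\langle\Phi,v\rangle=\langle\Phi,\nabla_av\rangle$ for every
vector valued function $v$. It suffices to show that
\begin{equation}\label{eqn:goal}
\nabla_a^2w+t\sum_{b\neq a}\frac{\nabla_aw-\nabla_bw}{e_{ab}}=0.
\end{equation}
We compute the coordinate $S$ of each term and omit the subscript. Since
$w_{S^c}=(-1)^nw_S$, we may assume that $a\in S$. Put
$$
\alpha_m=\sum_{b\in S\setminus a}e_{ab}^{-m},\qquad
\beta_m=\sum_{b\notin S}e_{ab}^{-m},\qquad
\alpha=\alpha_1,\quad\beta=\beta_1,
$$
and consider
$$
f(X)=\frac{\prod_{b\in S\setminus a}(X-e_b)}{\prod_{b\notin S}(X-e_b)}
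=\sum_{b\notin S}\frac{r_b}{X-e_b}.
$$
For $b\notin S$ we have $P_{ab}w=-r_bw/(e_{ab}f(e_a))$. Therefore
\begin{eqnarray*}
\partial_aw&=&-\beta w,\\
h_aw&=&\left(\frac{f'}{f}(e_a)-\beta\right)w=(\alpha-2\beta)w,\\
(\partial_ah_a)w&=&\left(\frac{f''}{2f}(e_a)+\beta_2\right)w
=\frac12\left((\alpha-\beta)^2-\alpha_2+3\beta_2\right)w.
\end{eqnarray*}
Differentiating the second identity gives
$$
h_a\partial_aw=\frac12\left(3\beta^2-\alpha^2+\beta_2-\alpha_2\right)w.
$$
The scalar $\alpha+\beta$ does not depend on $S$, and
$\nabla_aw=(1+3\tau)\partial_aw+\tau(\alpha+\beta)w$. Applying $\nabla_a$ once
more, we find $\nabla_a^2w=-tQw$, where
$$
Q=\frac\tau2\alpha^2+\tau\alpha\beta-\frac{2+5\tau}2\beta^2
+\frac{3\tau}2\alpha_2-\frac{2+3\tau}2\beta_2.
$$

On the other hand, $\nabla_bw=w\sum_{c\neq b}g_{bc}/e_{bc}$. Here $g_{bc}=\tau$
if $b,c$ are both in $S$ or both outside $S$, and $g_{bc}=-1-2\tau$ otherwise.
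Hence
$$
\sum_{b\neq a}\frac{\nabla_aw-\nabla_bw}{e_{ab}}
=\Bigg(2\sum_{b\neq a}\frac{g_{ab}}{e_{ab}^2}
+\sum_{\substack{b<c\\ b,c\neq a}}
\frac{g_{ab}+g_{ac}-g_{bc}}{e_{ab}e_{ac}}\Bigg)w.
$$
The last numerator is $-2-5\tau$ if $b,c\notin S$, and $\tau$ otherwise. So the
bracket equals
$$
2\tau\alpha_2-2(1+2\tau)\beta_2+\frac\tau2(\alpha^2-\alpha_2)+\tau\alpha\beta
-\frac{2+5\tau}2(\beta^2-\beta_2)=Q.
$$
This proves (\ref{eqn:goal}). \qed

\subsection{Proof of Lemma \ref{bound}}\label{appbound}
Choose $\tau_0\in(0,\frac12)$ with $\re\tau\leq\tau_0$ on the given compact set.
The constants $C$ below are uniform in $\tau$ and $z$. Consider the path
$$
z_j(q)=z_j+q(j+i),\qquad0\leq q\leq1.
$$
It stays in $U_n^0$ and ends in a fixed compact subset of $U_n^0$. Along it,
$$
\frac{d\Phi}{dq}=-\tau\sum_{a<b}\frac{1-P_{ab}}{q+\epsilon_{ab}}\,\Phi,
$$
where $\re\epsilon_{ab}\geq0$ and $|\epsilon_{ab}|$ is comparable to the initial
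distance $|e_{ab}|$.

Join two of the initial points $e_a$ when their distance is at most $q$. Call
the connected components with at least two elements the clusters at scale $q$.
The points $a$ and $b$ lie in the same cluster exactly when $q\geq d_{ab}$, where
$|e_{ab}|/2n\leq d_{ab}\leq|e_{ab}|$. Hence
$$
\int_0^1\left|\frac1{q+\epsilon_{ab}}-\frac{1_{q\geq d_{ab}}}q\right|dq\leq C.
$$
For a function $\phi$ of the size $k$ of a cluster, write
$$
[\phi(k)]=\exp\int_0^1\sum_{\text{clusters at scale }q}\phi(k)\,\frac{dq}q.
$$
The operator $\Omega_k$ is Hermitian with spectrum in $[0,k(k+2)/4]$. So
Gronwall's inequality gives
$$
\|\Phi(z)\|\leq C\,[\tau_0k(k+2)/4].
$$
Next, $|w_S|\prod_{a<b}|e_{ab}|$ is the product of $|e_{ab}|$ over the pairs
contained in $S$ or in its complement. A cluster of size $k$ contains at least
$k(k-2)/4$ such pairs. Thus
$$
|w_S|\prod_{a<b}|e_{ab}|\leq C\,[-k(k-2)/4].
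$$
Since $\tau_0k(k+2)/4-k(k-2)/4\leq\tau_0k$ for $k\geq2$, we conclude that
$$
|F|\prod_{a<b}|e_{ab}|\leq C\,[\tau_0k]\leq C\prod_{j=1}^n\rho_j^{-2\tau_0},
\qquad\rho_j=\min\Big(2y_j,\ \min_{k\neq j}|z_j-z_k|\Big).
$$

To see that the right-hand side is integrable, divide the domain according to
which term realizes each $\rho_j$. Outside a null set, the resulting nearest
neighbor graph has no cycles of length greater than two. Integrate out its
leaves one at a time. What remains is a product of integrals of
$y_j^{-2\tau_0}$ and of $|z_j-z_k|^{-4\tau_0}$ over bounded sets. These are
finite because $\tau_0<\frac12$. \qed
\end{appendix}

\begin{thebibliography}{99}

\bibitem{BPZ} A. A. Belavin, A. M. Polyakov, A. B. Zamolodchikov,
{\em Infinite conformal symmetry in two-dimensional quantum field theory},
Nuclear Phys. B {\bf 241} (1984), 333--380.

\bibitem{Bra} P. Br\"and\'en,
{\em Solutions to two problems on permanents}, arXiv:1104.3531.

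\bibitem{Fay-Gek} L. Faybusovich, M. Gekhtman,
{\em Poisson brackets on rational functions and multi-Hamiltonian structure for
integrable lattices}, Phys. Lett. A {\bf 272} (2000), 236--244.

\bibitem{Flo-Kle} S. M. Flores, P. Kleban,
{\em A solution space for a system of null-state partial differential
equations, Parts 1--4}, Comm. Math. Phys. {\bf 333} (2015).

\bibitem{Gar} L. G{\aa}rding,
{\em Linear hyperbolic partial differential equations with constant
coefficients}, Acta Math. {\bf 85} (1951), 1--62.

\bibitem{Gil-Tru} D. Gilbarg, N. S. Trudinger,
{\em Elliptic partial differential equations of second order},
2nd edition, Springer, 1983.

\bibitem{Gin} S. G. Gindikin,
{\em Invariant generalized functions in homogeneous domains},
Funct. Anal. Appl. {\bf 9} (1975), 50--52.

\bibitem{GKO} P. Goddard, A. Kent, D. Olive,
{\em Unitary representations of the Virasoro and super-Virasoro algebras},
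Comm. Math. Phys. {\bf 103} (1986), 105--119.

\bibitem{Jon} V. F. R. Jones,
{\em Index for subfactors}, Invent. Math. {\bf 72} (1983), 1--25.

\bibitem{Kni-Zam} V. G. Knizhnik, A. B. Zamolodchikov,
{\em Current algebra and Wess-Zumino model in two dimensions},
Nuclear Phys. B {\bf 247} (1984), 83--103.

\bibitem{KMS} K. Kozhasov, M. Micha{\l}ek, B. Sturmfels,
{\em Positivity certificates via integral representations}, arXiv:1908.04191.

\bibitem{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler, P. Zwiernik,
{\em Exponential varieties}, arXiv:1412.6185.

\bibitem{Sco-Sok} A. D. Scott, A. D. Sokal,
{\em Complete monotonicity for inverse powers of some combinatorially defined
polynomials}, Acta Math. {\bf 213} (2014), 323--392; arXiv:1301.2449.

\bibitem{Shi-Tak} T. Shirai, Y. Takahashi,
{\em Random point fields associated with certain Fredholm determinants I:
fermion, Poisson and boson point processes},
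J. Funct. Anal. {\bf 205} (2003), 414--463.

\bibitem{Wei} D. Wei,
{\em Riesz kernels of hyperbolic polynomials: positivity, admissible exponents
and Jordan rigidity}, arXiv:2609.31592.

\bibitem{Yos-Tak} M. Yoshida, K. Takano,
{\em On a linear system of Pfaffian equations with regular singular points},
Funkcial. Ekvac. {\bf 19} (1976), 175--189.

\end{thebibliography}

\end{document}
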